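\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\K{\mathbb{K}}
\renewcommand\P{\mathbb{P}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\rrk{rank}
\DeclareMathOperator\Sing{Sing}

\begin{document}
\title{Sharp Bounds on the Real Rank with Respect to Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real rank with respect to a variety $X$ of codimension $c$ is at most $c+2$, and Blekherman and Sinn showed that certain cones over curves attain this value. We prove that for $c\geq 3$ every variety other than a cone over a curve satisfies the sharp bound $c+1$, and we determine all points of rank $c+2$. For smooth varieties of dimension $d$ we prove the bound $\max\{6,c-d+3\}$. It is attained as a typical rank whenever $c\geq d+3$, and it extends, again sharply, to varieties with a singular locus of given dimension. We also find the optimal bound for $c\leq d/2+2$ and show that exceptional values occur between these two ranges.
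\end{abstract}

\maketitle

\section*{Introduction}
Tensor rank and Waring rank count the simple vectors needed to write a given vector as a sum. In both cases the simple vectors form a projective variety, and one would like to know how the geometry of this variety limits the count.

Throughout, $X\subset\P^n=\P(V)$ is an irreducible nondegenerate variety defined over $\R$ with a smooth real point. It has dimension $d\geq1$, codimension $c\geq 1$ and affine cone $\wh X$. The \textbf{rank} $\rrk_X(p)$ of a real point $p$ is the least number of vectors in $\wh X(\R)$ with sum $p$, and $r_{\max}$ is its largest value. A rank is \textbf{typical} if it is taken on a nonempty Euclidean open set. We write $\sigma_k$ for the closure of the union of the spans of $k$ complex points of $X$. The \textbf{generic rank} $g$ is the least $k$ with $\sigma_k=\P^n$.

Two general bounds are known. Blekherman and Teitler \cite{BT} proved
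\begin{equation}\label{eqn:BT}
r_{\max}\leq 2g,
\end{equation}
and the real version of a bound of Landsberg and Teitler \cite{LT} is
\begin{equation}\label{eqn:codim}
r_{\max}\leq c+2.
\end{equation}
The latter is due to Ballico \cite{Bal}, who lowered it to $c+1$ when $c+\deg X$ is odd. Blekherman and Sinn \cite[Theorem 1.7 and Corollary 1.11]{BS} showed that $c+2$ occurs as a typical rank for all $d$ and $c$. Their examples are curves and cones over curves. Later refinements of \eqref{eqn:BT}, for curves and homogeneous varieties \cite{BHMT} and for the case that $\sigma_{g-1}$ is a hypersurface \cite{BeSt}, concern the complex rank.

Our first result settles the case of equality in \eqref{eqn:codim} for $c\geq 3$. By Theorem \ref{Thm:noncone},
\begin{equation}\label{eqn:noncone}
r_{\max}\leq c+1\qquad\text{if $c\geq3$ and $X$ is not a cone over a curve,}
\end{equation}
whatever the degree of $X$. (A curve counts as a cone with empty vertex.) For cones over curves we show that the sufficient condition for rank $c+2$ given in \cite{BS} is also necessary, and that the points of this rank form a single convex region, see Corollary \ref{Cor:classification}. The bound \eqref{eqn:noncone} is sharp for all $d\geq2$ and $c\geq3$. The assumption $c\geq 3$ cannot be dropped, since for $c\leq2$ there are smooth varieties of every dimension with typical rank $c+2$.

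Our second result is that the optimal bound decreases as the singular locus gets smaller. Put $m=d-1-\dim\Sing X$, where $\Sing X$ is the complex singular locus and $\dim\emptyset=-1$. Thus $m=d$ for smooth $X$. In Theorem \ref{Thm:smooth} we prove
\begin{equation}\label{eqn:smooth}
r_{\max}\leq\max\{6,\;c-m+3\}.
\end{equation}
For smooth varieties with $n\geq 2d+3$, this replaces $n-d+2$ in \eqref{eqn:codim} by $n-2d+3$. Theorem \ref{Thm:smooth} and the constructions of Section \ref{sec:tight} show that, for all $d\geq m\geq1$, the largest rank among varieties with invariants $d,c,m$ is exactly
\begin{equation}\label{eqn:table}
\begin{cases}
3&\text{if } c=1,\\
4&\text{if } 2\leq c\leq m/2+2,\\
c-m+3&\text{if } c\geq m+3,
\end{cases}
\end{equation}
and that these values occur as typical ranks.

One might expect the answer to be $\max\{4,c-m+3\}$ for all $c\geq2$. We prove this for smooth varieties whose secant variety $\sigma_2$ has the expected dimension. It is false in general: Example \ref{Exm:five} gives a smooth fourfold in $\P^9$ with a point of rank at least $5$. In the range $m/2+2<c\leq m+2$ the optimal bound is $4$, $5$ or $6$, and we do not determine it in general.

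The upper bounds start from the inequality $r_{\max}\leq\codim\sigma_k+2k$, which contains \eqref{eqn:BT} and \eqref{eqn:codim} as the cases $k=g$ and $k=1$. We combine it with classical results on secant varieties due to Severi, Scorza, Edwards and Zak. One extremal case needs a finer argument with the real second fundamental form, see Proposition \ref{Prop:border}.

\section{Real Rank and Secant Varieties}\label{sec:secant}
We use the same letter for a real vector space and its complexification, and for a point and a vector representing it. For a smooth point $x\in X$, let $T_x\subset V$ be the tangent space to $\wh X$, of dimension $d+1$. By Terracini's Lemma, $T_{x_1}+\dots+T_{x_k}$ has dimension $\dim\sigma_k+1$ for general $x_1,\dots,x_k$. Since $X(\R)$ is Zariski dense in $X$, general points can be chosen real.

The following lemma turns limits of decompositions into exact decompositions.

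\begin{Lem}\label{Lem:ift}
Let $\Phi(t,\xi)$ be a real analytic map with values in $V$, defined near $(0,\xi_0)\in\R\times\R^N$. Suppose that $\Phi(0,\xi_0)=p$, that $\Phi(0,\cdot)$ is a submersion at $\xi_0$, and that $\Phi(t,\xi)$ has rank at most $r$ whenever $t\neq0$. Then $\rrk_X(p)\leq r$.
\end{Lem}

\begin{proof}
By the implicit function theorem, $\Phi(t,\xi)=p$ has a solution $\xi$ for every small $t$.
\end{proof}

Near a smooth real point $x$, the cone $\wh X(\R)$ is a graph over $T_x$. This gives an analytic parametrization
\[
\varphi_x(u)=x+u+q_x(u)+O(|u|^3),\qquad u\in T_x,
\]
where $q_x\colon T_x\to V$ is quadratic. Modulo $T_x$, the map $q_x$ is the second fundamental form.

\begin{Thm}\label{Thm:secant}
For every $k\geq1$ we have $r_{\max}\leq\codim\sigma_k+2k$.
\end{Thm}

\begin{proof}
Let $x_1,\dots,x_k$ be general real points. The space $W=T_{x_1}+\dots+T_{x_k}$ has codimension $h=\codim\sigma_k$. Choose $y_1,\dots,y_h\in\wh X(\R)$ spanning a complement of $W$, and put
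\[
\Phi(t,u,\lambda)=\sum_{i=1}^k\frac{\varphi_{x_i}(tu_i)-x_i}{t}+\sum_{j=1}^h\lambda_jy_j .
\]
This has rank at most $2k+h$ for $t\neq0$. It extends analytically to $t=0$, where it is the surjective linear map $\sum u_i+\sum\lambda_jy_j$. So Lemma \ref{Lem:ift} applies to every $p$.
\end{proof}

For comparison, the complex rank is bounded in \cite{BT} by the larger of $k(\codim\sigma_k+1)$ and the maximal rank on $\sigma_k$. We will also need a second order version of the argument above.

\begin{Prop}\label{Prop:second}
Let $x_1,\dots,x_k$ be smooth real points, let $W=T_{x_1}+\dots+T_{x_k}$, and let $q\colon T_{x_1}\to V/W$ be induced by $q_{x_1}$. Then $\rrk_X(p)\leq 2k+2$ if the class $\bar p\in V/W$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $\bar p=\pm q(w)$ for a real $w$ such that the image of $dq_w$ has codimension at most $1$.
\item[(b)] $\bar p=\pm q(w_1)\pm q(w_2)$ for real $w_1,w_2$ such that the images of $dq_{w_1}$ and $dq_{w_2}$ span $V/W$.
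\end{enumerate}
\end{Prop}

\begin{proof}
Write $\varphi=\varphi_{x_1}$. Let $a_j\in\R$ and $v_j\in T_{x_1}$ satisfy $a_1\neq0$, $\sum a_j=0$ and $\sum a_jv_j=0$. Then
\begin{equation}\label{eqn:block}
t^{-2}\Big(a_1\varphi(tv_1+t^2u/a_1)+\sum_{j\geq2}a_j\varphi(tv_j)\Big)
\end{equation}
extends analytically to $t=0$ with value $u+\sum a_jq_{x_1}(v_j)$. We use three choices, together with their negatives.
\begin{itemize}
\item The vectors $w,-w,0$ with weights $\frac12,\frac12,-1$ give $q(w)$.
\item The vectors $w_1,-w_1,w_2,-w_2$ with weights $\frac12,\frac12,-\frac12,-\frac12$ give $q(w_1)-q(w_2)$.
\item The three vectors $\cos(2\pi j/3)w_1+\sin(2\pi j/3)w_2$ with weight $\frac23$, and $0$ with weight $-2$, give $q(w_1)+q(w_2)$.
\end{itemize}
Let $\Phi$ be the sum of \eqref{eqn:block} and the terms $(\varphi_{x_i}(tu_i)-x_i)/t$ for $2\leq i\leq k$. In case (a), add a term $\lambda y$, where $y\in\wh X(\R)$ and the image of $dq_w$ span $V/W$. In both cases $\Phi$ has rank at most $2k+2$ for $t\neq0$. Take as variables $u$, the $u_i$, and either $(w,\lambda)$ or $(w_1,w_2)$. By assumption, $\Phi(0,\cdot)$ takes the value $p$ at a point where it is a submersion, so Lemma \ref{Lem:ift} applies.
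\end{proof}

\section{Equality in the Codimension Bound}\label{sec:equality}
If $X$ is a cone, then its vertex is a real linear space, and we may choose a real base. A real point outside the vertex has the same rank as its projection has with respect to the base, see \cite[Proposition 1.4]{BS}.

\begin{Thm}\label{Thm:noncone}
If $c\geq3$ and $X$ is not a cone over a curve, then $r_{\max}\leq c+1$.
\end{Thm}

\begin{proof}
If $\dim\sigma_2\geq d+3$, then Theorem \ref{Thm:secant} gives $r_{\max}\leq(c-3)+4$. Otherwise we use a theorem of Severi, Scorza and Edwards, see \cite[Chapter 3]{Rus} or \cite{CCR}: if $c\geq3$ and $\dim\sigma_2\leq d+2$, then $X$ is a cone, possibly with empty vertex, over a curve or over the Veronese surface in $\P^5$. In the second case $c=3$. A real form of $\P^2$ with a real point is $\P^2_\R$, so the base is the variety of symmetric $3\times3$ matrices of rank one with its usual real structure. Hence $r_{\max}=3$.
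\end{proof}

It remains to treat curves. We use the following consequence of the General Position Theorem \cite[Chapter III, \S1]{ACGH}: the span of $N-1$ general points of an irreducible nondegenerate curve in $\P^N$ contains no further point of the curve. In particular, projection from $N-2$ general points is birational onto a plane curve.

\begin{Thm}\label{Thm:curves}
Let $X\subset\P^n$ be a curve with $n\geq4$. A real point $p$ has rank $n+1$ if and only if every real hyperplane through $p$ contains at most $n-1$ real points of $X$. The set of these points $p$ is empty or is the image in $\P^n(\R)$ of a convex cone.
\end{Thm}

\begin{proof}
The condition is sufficient by \cite[Proposition 1.5]{BS}. Suppose that $\rrk_X(p)=n+1$. Then
\begin{equation}\label{eqn:star}
\text{any $n$ independent real points of $X$ are independent modulo $p$.}
\end{equation}
Let $\nu\colon\wt X\to X$ be the normalization and $S=\wt X(\R)$.

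\emph{Step 1: $S$ is a circle.} Let $y_1,\dots,y_{n-2}$ be general real points of $X$, and let $f\colon\wt X\to\P^1$ be the projection from $\langle p,y_1,\dots,y_{n-2}\rangle$. Projection from the $y_i$ alone is birational. So for distinct $z,z'\in S$ outside a finite set, the points $y_1,\dots,y_{n-2},\nu(z),\nu(z')$ are independent, and \eqref{eqn:star} gives $f(z)\neq f(z')$. Thus the analytic map $f\colon S\to\P^1(\R)$ is injective outside a finite set. It therefore has no local extrema. As $S$ is compact, it is a covering with one sheet, that is, a homeomorphism.

\emph{Step 2: any $n$ distinct points of $S$ are independent modulo $p$.} We use a sign argument familiar from the theory of Chebyshev systems. Identify $S$ with $\R/\mathbb Z$ and lift $\nu$ to an analytic map $\gamma\colon\R\to V\setminus\{0\}$. For $v\in V$, consider the function
\[
D_v(t)=\det(v,\gamma(t_1),\dots,\gamma(t_n))\quad\text{on}\quad\Omega=\{t_1<\dots<t_n<t_1+1\}.
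\]
By \eqref{eqn:star}, $D_p$ vanishes only where the $\gamma(t_i)$ are dependent. The dependent $n$-tuples of distinct points form a set of codimension at least $2$ in $\wt X^n$. Indeed, a divisorial component would dominate $\wt X^{n-1}$ under one of the coordinate projections, contrary to general position. So the zeros of $D_p$ do not disconnect the convex set $\Omega$, and after replacing $p$ by $-p$ we may assume $D_p\geq0$.

Suppose that $D_p$ has a zero. Then there are $t_0<\dots<t_k<t_0+1$ with $1\leq k\leq n-1$ such that $\gamma(t_0),\dots,\gamma(t_k)$ are minimally dependent. Hence
\[
\gamma(t_0)\equiv\lambda\gamma(t_1)\mod\langle\gamma(t_2),\dots,\gamma(t_k)\rangle,\qquad\lambda\neq0 .
\]
Every arc of $\gamma$ spans $V$. We can thus choose $s_1,\dots,s_{n-k}$ in any prescribed open intervals so that $\gamma(t_1),\dots,\gamma(t_k),\gamma(s_1),\dots,\gamma(s_{n-k})$ are independent. First take increasing $s_i$ in $(t_k,t_0+1)$. Comparing $D_p$ at $(t_0,t_2,\dots,t_k,s_1,\dots)$ and at $(t_1,t_2,\dots,t_k,s_1,\dots)$ gives $\lambda>0$. Next take $s_1$ in $(t_0,t_1)$ and the other $s_i$ in $(t_k,t_0+1)$. Comparing $D_p$ at $(t_0,s_1,t_2,\dots,t_k,s_2,\dots)$ and at $(s_1,t_1,t_2,\dots,t_k,s_2,\dots)$ gives $\lambda<0$. This contradiction shows that $D_p>0$ on $\Omega$. In particular, $\nu$ is injective on $S$.

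\emph{Step 3: $X(\R)=\nu(S)$.} Suppose that $z\in X(\R)\setminus\nu(S)$. Since $n\geq4$, no four points of $\nu(S)$ are coplanar, so $z$ lies on at most one line joining two points of $\nu(S)$. For general real $y_i$, the span $H=\langle p,z,y_1,\dots,y_{n-2}\rangle$ is a hyperplane. It is transversal to $X$ at each $y_i$, because the projection to $\P^1$ from $p$, $z$ and the other $y_j$ is unramified at a general point. By Step 1, $H$ corresponds to the value of $f$ at some point of $S$. The image $y\in H$ of this point is none of the $y_i$, by transversality.

The points $y,y_1,\dots,y_{n-2}$ are independent by Step 2, and they lie in $H$ together with $z$ and $p$. So \eqref{eqn:star} forces $z\in\langle y,y_1,\dots,y_{n-2}\rangle$. Now project $X$ from $z$ to $\P^{n-1}$. The image of $y$ lies in the span of the images of the $y_i$, so by general position it equals one of them. Hence $z$ lies on a line joining a general point $y_i$ to another point of $\nu(S)$, a contradiction.

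Steps 2 and 3 prove that the condition is necessary. They also show that, once some point of rank $n+1$ exists, a vector $v$ has rank $n+1$ exactly when $D_v$ has no zero on $\Omega$. This means that $v$ or $-v$ lies in the convex cone $\{v\colon D_v>0\text{ on }\Omega\}$.
\end{proof}

\begin{Cor}\label{Cor:classification}
Let $c\geq3$. A real point $p$ has rank $c+2$ if and only if $X$ is a cone over a curve $C\subset\P^{c+1}$, the point $p$ is not in the vertex, and every real hyperplane through the projection of $p$ contains at most $c$ real points of $C$. The set of points of rank $c+2$ is empty or is the image of a convex cone.\qed
\end{Cor}

\section{Varieties with Small Singular Locus}\label{sec:smooth}
Recall that $m=d-1-\dim\Sing X$. Our goal in this section is the following theorem.

\begin{Thm}\label{Thm:smooth}
\begin{enumerate}
\item[(a)] We have $r_{\max}\leq\max\{6,c-m+3\}$.
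\item[(b)] If $c\leq m/2+2$, then $r_{\max}\leq4$.
\item[(c)] If $X$ is smooth and $\dim\sigma_2=\min\{2d+1,n\}$, then $r_{\max}\leq\max\{4,c-d+3\}$.
\end{enumerate}
\end{Thm}

Put $e_1=d+1$ and $e_j=\dim\sigma_j-\dim\sigma_{j-1}$ for $j\geq2$. Then $e_j\geq1$ for $j\leq g$, and $c=e_2+\dots+e_g$. Let $\delta=d+1-e_2=2d+1-\dim\sigma_2$. For general points, Terracini's Lemma gives
\begin{equation}\label{eqn:terracini}
\dim\big(T_x\cap(T_{x_1}+\dots+T_{x_{j-1}})\big)=d+1-e_j,\qquad\dim(T_x\cap T_z)=\delta .
\end{equation}

Smoothness enters through a theorem of Zak \cite[Chapter I, Theorem 1.4]{Zak}: if $X$ is smooth and $Y\subset X$ is an irreducible closed subvariety, then either the join of $Y$ and $X$ has dimension $\dim Y+d+1$, or it is the union of the tangent spaces to $X$ at the points of $Y$. The inequality in the next lemma is also Zak's \cite[Chapter V]{Zak}. We include the proof because we need the intermediate statement.

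\begin{Lem}\label{Lem:zak}
Let $X$ be smooth and $1\leq j<g$. Let $x_1,\dots,x_{j-1},x,z$ be general points and $U=T_{x_1}+\dots+T_{x_{j-1}}$. Let $K\subset T_x$ be the kernel of the differential at $x$ of the rational map $G\colon x\mapsto U+T_x$ from $\wh X$ to a Grassmannian. Then
\[
\C x\oplus(T_x\cap U)\subset K\qquad\text{and}\qquad K\cap T_z=0 .
\]
Consequently $e_{j+1}\leq e_j-\delta$.
\end{Lem}

\begin{proof}
The space $G(x)/U$ is the tangent space to the projection of $\wh X$ in $V/U$ at the image of $x$. So $G$ is constant on the general fibres of $\wh X\dashrightarrow\P(V/U)$, which gives the inclusion.

Let $Y\subset X$ be a component of the closure of a general fibre of $G$. Since $j<g$, there is a hyperplane tangent to $X$ at all points of $Y$. It does not contain $X$, so it does not contain the join of $Y$ and $X$. By Zak's theorem this join has dimension $\dim Y+d+1$. The space $K$ is the tangent space to $\wh Y$, so Terracini's Lemma gives $K\cap T_z=0$.

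It follows that $T_x\cap(U+T_z)$ contains the direct sum of $T_x\cap U$ and $T_x\cap T_z$. By \eqref{eqn:terracini}, $d+1-e_{j+1}\geq(d+1-e_j)+\delta$.
\end{proof}

When the last two increments are as small as the lemma allows, Theorem \ref{Thm:secant} gives $r_{\max}\leq 2g-1$, and we need one less. The quadric in the next proof is modelled on the geometry of Severi and Scorza varieties, see \cite{Zak,Lan,CC}. We do not use their classification.

\begin{Prop}\label{Prop:border}
Let $X$ be smooth with $\delta\geq1$, $g\geq3$, $e_{g-1}=\delta+1$ and $e_g=1$. Then $r_{\max}\leq2g-2$.
\end{Prop}

\begin{proof}
Fix a real point $p$ and put $k=g-2$. Let $x=x_1,x_2,\dots,x_k$ be general real points and $W=T_{x_1}+\dots+T_{x_k}$. The sum map $\wh X(\R)^k\to V$ has constant rank near $(x_1,\dots,x_k)$. Its local image is a manifold of vectors of rank at most $k$. If $p\in W$ for all general choices, then $p$ is tangent to this manifold everywhere. The manifold then contains a segment parallel to $p$, and $\rrk_X(p)\leq2k$. So we may assume that the class $\bar p\in V/W$ is nonzero.

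The space $V/W$ has dimension $\delta+2$, and the projection of $X$ from $W$ is a nondegenerate hypersurface $Z\subset\P(V/W)$. Let $A=(V/W)^*$. For general $y\in X$, let $a(y)\in A$ be an equation of the hyperplane $W+T_y$. The points $a(y)$ are dense in the dual variety $Z^*\subset\P(A)$. Let $q\colon T_x\to V/W$ be as in Proposition \ref{Prop:second}. For $a\in A$, we write $Q_a$ for the quadratic form $a\circ q$ on $T_x$ and for its bilinear form.

\emph{Step 1: $Z$ and $Z^*$ are smooth quadrics.} Apply Lemma \ref{Lem:zak} with $j=k+1$ and $U=T_{x_2}+\dots+T_{x_k}+T_y$, and call the resulting kernel $K_y\subset T_x$. By the lemma and \eqref{eqn:terracini}, $\dim K_y\geq d+1-\delta$, and $K_y$ meets the $\delta$-dimensional space $T_x\cap T_z$ trivially for general $z$. Hence $T_x=K_y\oplus(T_x\cap T_z)$. The lemma also gives $T_x\cap T_z\subset K_z$. So for general $y,z$,
\begin{equation}\label{eqn:kernels}
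\dim T_x/K_y=\dim T_x/K_z=\delta,\qquad K_y+K_z=T_x .
\end{equation}
In particular the map $G$ has rank $\delta$. Exchanging the roles of $x$ and $y$, we get $\dim Z^*=\delta$, so $Z^*$ is a hypersurface.

We claim that $K_y$ is the kernel of $Q_{a(y)}$. Let $\alpha(u)$ be an equation of $G(\varphi_x(u))$ depending analytically on $u$, with $\alpha(0)=a(y)$. For $w\in T_x$ we have $\alpha(u)\big((d\varphi_x)_u(w)\big)=0$. Differentiating at $u=0$ in the direction $v$ gives
\[
(\partial_v\alpha)(w)+2Q_{a(y)}(v,w)=0 .
\]
The form $\partial_v\alpha$ vanishes on $U$. So $v\in\ker Q_{a(y)}$ if and only if $\partial_v\alpha$ vanishes on $U+T_x$, that is, if and only if it is a multiple of $\alpha(0)$. This proves the claim.

Thus $Q_a$ has rank at most $\delta$ for all $a\in Z^*$. On the other hand, by \eqref{eqn:kernels}, the form $\lambda Q_{a(y)}+\mu Q_{a(z)}$ has rank $2\delta$ whenever $\lambda\mu\neq0$. So the line through two general points of the hypersurface $Z^*$ contains no third point of $Z^*$, and $Z^*$ is a quadric. It is not a cone, because its dual $Z$ is nondegenerate. Hence $Z^*$ is defined by a nondegenerate real quadratic form $\Delta$ on $A$. The variety $Z$ is the dual quadric, and its real points are the $d\Delta_a\in A^*=V/W$ with $a\neq0$ real and $\Delta(a)=0$.

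\emph{Step 2: for every such $a$ there is a real $w\in T_x$ such that $q(w)=\pm d\Delta_a$ and the image of $dq_w$ contains the hyperplane $\ker a$.} Some real form $Q_b$ has rank at least $2\delta$. Choose a real subspace $E\subset T_x$ of dimension $2\delta$ on which it is nondegenerate. Then $D(b)=\det(Q_b|_E)$ is a nonzero form of degree $2\delta$ on $A$, and it vanishes to order at least $\delta$ along $Z^*$. So $D$ is a constant multiple of $\Delta^\delta$. Therefore $D$ vanishes to order exactly $\delta$ at every nonzero zero $a$ of $\Delta$, and the kernel $E_a$ of $Q_a|_E$ has dimension exactly $\delta$.

Since the rank of $Q_a|_E$ is constant along $Z^*$, the form $Q_b$ vanishes on $E_a$ for all $b$ tangent to $Z^*$ at $a$. Hence there is a real quadratic form $Q'$ on $E_a$ with $Q_b|_{E_a}=d\Delta_a(b)\,Q'$ for all $b\in A$. In other words,
\begin{equation}\label{eqn:fibre}
q(w)=Q'(w)\,d\Delta_a\qquad\text{for } w\in E_a .
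\end{equation}
The coefficient of $t^\delta$ in $D(a+tb)$ is a multiple of $\det(Q_b|_{E_a})$, and it is nonzero for general $b$. So $Q'\neq0$, and we can choose a real $w\in E_a$ with $Q'(w)=\pm1$.

Suppose that a real $b\neq0$ annihilates the image of $dq_w$. Then $Q_b(w,\cdot)=0$, so $\Delta(b)=0$ and $w\in E_b$. By \eqref{eqn:fibre} for $b$, the nonzero vector $q(w)$ is a multiple of $d\Delta_b$. Hence $b$ is proportional to $a$, which completes Step 2.

\emph{Step 3.} If $\bar p\in Z$, then Step 2 and Proposition \ref{Prop:second}(a) give $\rrk_X(p)\leq2k+2$. Suppose that $\bar p\notin Z$. The real points of the quadric $Z$ are Zariski dense, and the line through $\bar p$ and a general real point of $Z$ meets $Z$ in a second real point. So $\bar p=d\Delta_{a_1}+d\Delta_{a_2}$ for two independent real zeros $a_1,a_2$ of $\Delta$. The hyperplanes $\ker a_1$ and $\ker a_2$ span $V/W$. Step 2 and Proposition \ref{Prop:second}(b) again give $\rrk_X(p)\leq2k+2=2g-2$.
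\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:smooth}]
Part (c) is Theorem \ref{Thm:secant} with $k=2$. We prove (a) and (b) first for smooth $X$, where $m=d$.

(a) If $g\leq3$, then $r_{\max}\leq6$ by \eqref{eqn:BT}. If $\delta=0$, then (c) applies. So let $g\geq4$ and $\delta\geq1$. Theorem \ref{Thm:secant} with $k=g-1$ gives $r_{\max}\leq2g-2+e_g$. Since $c=(d+1-\delta)+e_3+\dots+e_g$, we have
\[
(c-d+3)-(2g-2+e_g)=\sum_{j=3}^{g-1}(e_j-2)-\delta .
\]
We are done if the right side is nonnegative. By Lemma \ref{Lem:zak}, $e_j\geq(g-j)\delta+e_g$, so every term $e_j-2$ of the sum is nonnegative. If $g\geq5$, the right side is at least $(\delta-1)+(2\delta-1)-\delta\geq0$. If $g=4$, it equals $e_3-2-\delta$, which is negative only if $e_3=\delta+1$ and $e_4=1$. In that case $r_{\max}\leq6$ by Proposition \ref{Prop:border}.

(b) If $g\leq2$, use \eqref{eqn:BT}. If $g\geq3$, then $e_2\geq e_3+\delta\geq\delta+1$ by Lemma \ref{Lem:zak}. Adding $e_2=d+1-\delta$ gives $2e_2\geq d+2$, so $c\geq e_2+e_3\geq d/2+2$. By assumption equality holds throughout. Hence $g=3$, $e_3=1$, $e_2=\delta+1$ and $\delta=d/2>0$. Proposition \ref{Prop:border} gives $r_{\max}\leq4$.

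Now let $X$ be singular. If $m=0$, both claims follow from \eqref{eqn:codim}. Otherwise $d\geq2$, and we use induction on $d$ as in \cite[Theorem 1.1]{BS}. Let $p\notin X$ be real. Some real hyperplane through $p$ meets $X$ transversally at a smooth real point. Let $H$ be a general real hyperplane through $p$ close to it, so that $X\cap H$ has a smooth real point. Projection from $p$ is a finite morphism on $X$. By Bertini's theorems, $X\cap H$ is therefore reduced and irreducible, and hence nondegenerate in $H$. Its singular locus lies in $H\cap\Sing X$, which has dimension $\dim\Sing X-1$. So $X\cap H\subset H$ has codimension $c$, and its invariant $m$ is at least that of $X$. Since $\rrk_X(p)\leq\rrk_{X\cap H}(p)$, the claims follow.
\end{proof}

\section{Tightness of the Bounds}\label{sec:tight}
Two of our constructions start from curves of Blekherman and Sinn. For $k\geq3$, let $h$ be a general binary form of degree $k+1$ with distinct real roots. Let $C_k\subset\P^k$ be the projection from $h$ of the rational normal curve in $\P^{k+1}$. The point $h$ is not on the threefold of secant lines, so $C_k$ is smooth. By \cite[Theorem 2.10]{BS}, $k+1$ is a typical rank for $C_k$.

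\begin{Thm}\label{Thm:tight}
For all $d,c\geq1$ there is a smooth variety of dimension $d$ and codimension $c$, with $\dim\sigma_2=\min\{2d+1,n\}$, which has typical rank $3$ if $c=1$, and typical rank $\max\{4,c-d+3\}$ if $c\geq2$.
\end{Thm}

\begin{proof}
By \eqref{eqn:codim} and Theorem \ref{Thm:smooth}(c), it is enough to check the dimension of $\sigma_2$ and to find an open set of points of at least the stated rank.

Let $c\geq d+1$ and put $k=c-d+2\geq3$. Consider the rational normal scroll joining $d-1$ lines and a rational normal curve of degree $k+1$, and regard $h$ as a point in the span of this curve. It does not lie on the secant variety of the scroll, as we see by projecting from the span of the lines. So projection from $h$ maps the scroll isomorphically onto a smooth variety
\[
X\subset\P\big((\R^2)^{d-1}\oplus\R^{k+1}\big)=\P^{d+c}.
\]
Projection onto the last summand maps $\wh X(\R)$ into $\wh{C}_k(\R)$, so it does not increase ranks. Hence an open set of points has rank at least $k+1=c-d+3$. The sum of two general tangent spaces of $X$ contains $(\R^2)^{d-1}$ and two general tangent spaces of $C_k$. It thus has dimension $2d+2$, and $\dim\sigma_2=2d+1$.

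For $c\leq d$ we use smooth complete intersections of forms $F_1,\dots,F_c$ of degree at least $2$. These are irreducible and nondegenerate. They satisfy $\sigma_2=\P^n$, because for every $p$ the $c$ forms $\partial_pF_i$ have a common zero $x\in X$, and then $p\in T_x$.

If $c=1$, use coordinates $x\in\R^{d+1}$, $y\in\R$, and take a smooth real cubic $F$ close to $y^3+y|x|^2$. For $p$ close to $(0,1)$, the quadratic form $\partial_pF$ is positive definite. So $F$ is strictly increasing on every real line parallel to $p$. Therefore $p$ is not a difference of two real zeros of $F$, and $\rrk_X(p)\geq3$.

If $2\leq c\leq d$, use coordinates $x_0\in\R$, $x\in\R^{d+1}$, $y\in\R^{c-1}$. The forms
\[
|x|^2-x_0^2,\qquad y_j\,(x_0^2+|x|^2+|y|^2)\quad(1\leq j\leq c-1)
\]
have independent differentials along their real zero set, which is a round sphere in $\{y=0\}$. A small general real perturbation of them defines a smooth complete intersection $X$ such that $X(\R)$ is $C^2$-close to this sphere. Let $b_1,\dots,b_{c-1}$ be the standard basis of the $y$-space, and let $p$ be close to $b_1$. Projection from $\langle p,b_2,\dots,b_{c-1}\rangle$ embeds $X(\R)$ in $\{y=0\}$ as a hypersurface $C^2$-close to the sphere, which is thus strictly convex. So any three distinct real points of $X$ are independent modulo $p$, and $\rrk_X(p)\geq4$.
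\end{proof}

\begin{Cor}
For all $d\geq m\geq1$, the values in \eqref{eqn:table} are the largest ranks among varieties with invariants $d,c,m$, and they occur as typical ranks.
\end{Cor}

\begin{proof}
The upper bounds are \eqref{eqn:codim} and Theorem \ref{Thm:smooth}. For the converse, take a smooth $m$-fold of codimension $c$ from Theorem \ref{Thm:tight} and form the cone over it with vertex $\P^{d-m-1}$. The singular locus of the cone is its vertex, and the typical ranks are unchanged.
\end{proof}

The next result shows that Theorem \ref{Thm:noncone} is tight. It also shows that Theorem \ref{Thm:smooth} must take nonreal singular points into account.

\begin{Prop}
For all $d\geq2$ and $c\geq3$ there is a variety of dimension $d$ and codimension $c$ which is not a cone, has no real singular point, and has typical rank $c+1$.
\end{Prop}

\begin{proof}
Use coordinates $u\in\R^d$, $x\in\R^{c+1}$, and let
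\[
X=\Big\{(u:x)\in\P^{d+c}\colon x\in\wh{C}_c,\ \sum u_i^2=\sum x_j^2\Big\}.
\]
This is a quadric section of a cone over $C_c$ with vertex $\P^{d-1}$. All its components have dimension $d$, and they dominate $C_c$ because the quadric contains no ruling $\P^d$ of the cone. A general ruling meets $X$ in a smooth quadric of dimension $d-1\geq1$, which spans the ruling. So $X$ is irreducible and nondegenerate.

At a real point we have $x\neq0$ and $u\neq0$. Hence the cone is smooth there, and the quadric meets it transversally. So $X$ has no real singular point. In particular $X$ is not a cone, since its vertex would contain such a point. Projection to the coordinates $x$ shows that an open set of points has rank at least $c+1$, and equality holds by Theorem \ref{Thm:noncone}.
\end{proof}

Finally, we show that the assumption on $\sigma_2$ in Theorem \ref{Thm:smooth}(c) cannot be dropped, and that part (b) fails for $c=m/2+3$.

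\begin{Exm}\label{Exm:five}
Let $\K$ be $\C$ or the quaternions, and let $J$ be the real vector space of Hermitian matrices $M=(M_{ij})_{0\leq i,j\leq2}$ over $\K$. The matrices of rank one are the real points of a smooth variety $Y\subset\P(J)$, a real form of $\P^2\times\P^2\subset\P^8$ or of the Grassmannian $\mathrm{Gr}(2,6)\subset\P^{14}$. Put $\rho=M_{11}+M_{22}$, let $F$ be a general real quadratic form on $J$ close to $F_0=M_{00}^2-M_{00}\rho-\rho^2$, and set
\[
X=\{(M:t)\in\P(J\oplus\R)\colon M\in\wh Y,\ t^2=F(M)\}.
\]
This is a double cover of $Y$ branched along a smooth nonempty divisor, so it is smooth and irreducible. It is nondegenerate because $Y$ is nondegenerate and $X$ is invariant under $t\mapsto-t$. We have $(d,c)=(4,5)$ or $(8,7)$. In both cases $c=d/2+3$ and $c-d+3\leq4$.

For $u\in\K^2$, let $M(u)=vv^*$ with $v=(1,u)^T$. The form $F_0$ is negative on the compact complement of $\{M(u)\colon|u|<1\}$ in $Y(\R)$, and so is $F$. Hence $X(\R)$ consists of the points $(M(u):t)$ with $|u|<1$ at which $\psi(u,t)=t^2-F(M(u))$ vanishes. The function $\psi$ is a small perturbation of $t^2+|u|^2+|u|^4-1$, so it is strictly convex for $|u|\leq1$. Thus $X(\R)$ is nonempty, and in the coordinates $(u,t)$ none of its points is a convex combination of others.

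Let $P=\mathrm{diag}(0,1,1)$, and suppose that
\[
(P,0)=\sum_{i=1}^r a_i\,(M(u_i),t_i)
\]
with distinct real points of $X$ and all $a_i\neq0$. The first column and the last coordinate give $\sum a_i=0$ and $\sum a_i(u_i,t_i)=0$. By the previous paragraph, at least two of the $a_i$ are negative. Moreover,
\[
\sum_{a_i>0}a_iM(u_i)=P+\sum_{a_i<0}|a_i|M(u_i),
\]
and the right side is positive definite because $M(u_i)_{00}=1$. So at least three of the $a_i$ are positive. Hence $(P:0)$ has rank at least $5$.
\end{Exm}

\begin{Rem}
The example shows that the constant $6$ in \eqref{eqn:smooth} cannot be replaced by $4$. We do not know whether it can be replaced by $5$. By Theorem \ref{Thm:secant} and the proof of Theorem \ref{Thm:smooth}, the only case to decide is that of smooth varieties with $g=3$ and $2\leq\codim\sigma_2\leq\delta+1$.
\end{Rem}

\end{document}
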